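\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Part}{\mathfrak{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\Gel}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\smooth}{\mathscr{C}^{\infty}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The last box of a tableau and the Gelfand measures]{The last box of a random tableau and the fluctuations of the Gelfand measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a partition $\lambda$ of $n$ is drawn with probability proportional to $\dim\lambda$, its rescaled shape approaches the Logan-Shepp-Kerov-Vershik curve. M\'eliot has shown that the deviation from this curve converges to $\sqrt{2}$ times Kerov's gaussian process, plus an explicit function. We give a short proof of this theorem, which starts from the hook length formula and uses no characters, no algebra of observables and no method of moments. It rests on one identity, obtained by conditioning in two ways the position of the largest entry of a uniform standard tableau. A first use of this identity bounds the fluctuations, and a second use gives their law. The proof applies to all smooth test functions, and the central limit theorem for the characters is recovered as a corollary.
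\end{abstract}
\maketitle

\section{Gelfand measures and their central limit theorem}

\subsection{Random partitions and their rescaled shapes}
Let $\Part_n$ be the set of partitions of $n$. For $\lambda\in\Part_n$, let $\dim\lambda$ be the number of standard tableaux of shape $\lambda$, which is also the dimension of the corresponding irreducible representation of $\sym_n$. The \textbf{Gelfand measure} on $\Part_n$ is
$$\Gel_n[\lambda]=\frac{\dim\lambda}{I_n},\qquad I_n=\sum_{\lambda\in\Part_n}\dim\lambda.$$
By the Robinson-Schensted correspondence, $I_n$ counts the involutions in $\sym_n$, so that $I_0=I_1=1$ and $I_n=I_{n-1}+(n-1)I_{n-2}$.

We draw Young diagrams in the Russian convention, with boxes of area $2$. The boundary of $\lambda$ is then the graph of a function $\lambda(s)$ with slopes $\pm1$, equal to $|s|$ for large $|s|$. Its rescaled version $\lambda^*(s)=\lambda(\sqrt n\,s)/\sqrt n$ will be compared with the curve
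$$\Omega(s)=\begin{cases}\frac2\pi\left(s\arcsin\frac s2+\sqrt{4-s^2}\right)&\text{if }|s|\leq2,\\ |s|&\text{otherwise}.\end{cases}$$
The main theorem of \cite{Mel10} states that under $\Gel_n$, the deviation $\sqrt n\,(\lambda^*-\Omega)$ converges in law, in the sense of distributions, to the generalized gaussian process on $[-2,2]$ given by
\begin{equation}\label{process}
\Delta(2\cos\theta)=\frac12-\frac{2\sin\theta}{\pi}+\frac{2\sqrt2}{\pi}\sum_{k\geq2}\frac{\zeta_k}{\sqrt k}\,\sin k\theta,\qquad 0<\theta<\pi,
\end{equation}
where the $\zeta_k$ are independent standard gaussian variables. This is our Theorem \ref{clt}. We also recover the law of large numbers of \cite{Mel10} (Theorem \ref{lln}) and its central limit theorem for characters (Corollary \ref{characters}).

\subsection{Earlier approaches}
We know of three routes to these fluctuations.
\begin{enumerate}
\item \textbf{Observables of diagrams}. M\'eliot \cite{Mel10} adapts the proof by Ivanov and Olshanski \cite{IO02} of Kerov's theorem on Plancherel measures. He counts square roots of permutations, multiplies conjugacy classes of partial permutations, and estimates three kinds of joint cumulants. This gives the limit law of the characters, which is carried over to the shapes by a change of basis in a filtered algebra. The convergence is established there for polynomial test functions; smooth ones are reached by a termwise passage to the limit in their Chebyshev series.
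\item \textbf{Young generating functions}. Raposo \cite{Rap25} proves a general criterion for gaussian fluctuations, by the method of moments and expansions of operators in the group algebra of $\sym_n$. The Gelfand measures are among his examples.
\item \textbf{Difference operators}. Han and Xiong \cite[Theorems 1.9 and 1.10, Corollary 9.10]{HX26a} develop an operator method for the Gelfand measures. It extends M\'eliot's theorems to skew shapes, with convergence of all mixed moments of the polynomial statistics. This appears to be the closest work to ours. We have consulted only extracts of it, and we claim no priority for Proposition \ref{parts} below, which may have a counterpart in their calculus.
\end{enumerate}

\subsection{Outline of the argument}
Kerov attached two probability measures to a diagram, one on the boxes that can be added and one on the boxes that can be removed. The difference $D(z)$ of their Cauchy transforms is, to first order, a linear functional of $\lambda^*-\Omega$ (\S\ref{corners}). Under $\Gel_n$, it satisfies an exact formula of \textbf{integration by parts} (\S\ref{lastbox}). Testing this formula against $\overline D$ shows that $D$ is of order $n^{-1/2}$. Testing it against a complex exponential gives the differential equation of a gaussian characteristic function (\S\ref{shapes}). No moment of order higher than two is needed.

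This scheme is that of the loop equations of random matrix theory, see \cite{Joh98}, and \cite{BGG17} for discrete ensembles. The use of characteristic functions is as in \cite{LP09}, and the passage from resolvents to smooth functions follows \cite{HS89,HT05}. Fulman \cite{Ful05} has used the addition and removal of a box to apply Stein's method to Plancherel measures. Counting tableaux by comparing addable and removable boxes is the principle of Stanley's differential posets \cite{Sta88}.

\section{Corners of Young diagrams and generating functions}\label{corners}

This section contains no random partitions. We fix $n\geq3$ and put $\delta=n^{-1/2}$. \emph{All} diagrams $\kappa$ with at most $n$ boxes are drawn at this same scale, and we set
$$\kappa^*(s)=\delta\,\kappa(s/\delta),\qquad L_\kappa(f)=\sqrt n\int_\R f(s)\,\big(\kappa^*(s)-\Omega(s)\big)\,ds.$$
The letter $z$ denotes a point of $\C\setminus\R$, and $\eta=|\Im z|$. The notation $X=O(Y)$ means that
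$$|X|\leq C\,(|z|+\eta^{-1})^{p}\,|Y|,$$
where $p$ is an absolute constant and $C$ does not depend on $n$, on $z$ or on the diagrams. When a test function $f$ and a real number $t$ are present, $C$ may depend on $f$ and on an upper bound for $|t|$.

\subsection{Addable and removable boxes}
The local minima $x_i$ and the local maxima $y_i$ of $\kappa^*$ interlace:
$$x_1<y_1<x_2<\cdots<y_{N-1}<x_N,\qquad N=N(\kappa).$$
They are the abscissas of the addable and of the removable boxes. We write $\kappa+x$ and $\kappa-y$ for the diagrams obtained by adding or removing these boxes. Sums over $x$ always run over minima, and sums over $y$ over maxima. Pairing $y_i$ with $x_{i+1}$ shows that for any continuously differentiable $u$,
\begin{equation}\label{interlace}
\Big|\sum_x u(x)-\sum_y u(y)\Big|\leq\|u\|_\infty+\int_\R|u'(s)|\,ds.
\end{equation}

The \textbf{generating function} of $\kappa$ is $G_\kappa(z)=\prod_y(z-y)\big/\prod_x(z-x)$. In the hook length formula, adding or removing a box changes only the hooks in its row and in its column. The ratios of these hooks telescope to the residues of $G_\kappa$ and $1/G_\kappa$, which gives the following classical expansions (\cite{Ker93,Ker00}).

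\begin{proposition}[Kerov's form of the hook length formula]\label{hook}
One has
\begin{align}
G_\kappa(z)&=\sum_x\frac{\dim(\kappa+x)}{(|\kappa|+1)\dim\kappa}\,\frac1{z-x},\label{up}\\
z-\frac1{G_\kappa(z)}&=\frac{|\kappa|}{n}\sum_y\frac{\dim(\kappa-y)}{\dim\kappa}\,\frac1{z-y}.\label{down}
\end{align}
\end{proposition}

\noindent The coefficients in \eqref{up} sum to $1$, since $G_\kappa(z)\sim1/z$ at infinity. Those in \eqref{down} sum to $|\kappa|/n\leq1$. Therefore,
\begin{equation}\label{bounds}
|G_\kappa|\leq\eta^{-1},\qquad|1/G_\kappa|\leq|z|+\eta^{-1},\qquad\text{and if }\Im z>0:\quad\Im G_\kappa<0,\quad\Im(1/G_\kappa)\geq\eta.
\end{equation}

Adding a box at $x$ adds to $\kappa^*$ the function $2(\delta-|s-x|)_+$, whose integral is $2\delta^2$. It also multiplies $1/G_\kappa$ by $1-\delta^2/(z-x)^2$. So, for $f$ smooth with compact support,
\begin{equation}\label{step}
\begin{gathered}
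G_{\kappa+x}=G_\kappa+O(\delta^2),\qquad 1/G_{\kappa+x}=1/G_\kappa+O(\delta^2),\\
L_{\kappa+x}(f)=L_\kappa(f)+2\delta f(x)+O(\delta^2).
\end{gathered}
\end{equation}

\subsection{Linearization around the limit shape}
Let $\sigma(ds)=\frac1{2\pi}\sqrt{4-s^2}\,ds$ be the semicircle law on $[-2,2]$, and let $g(z)=\int\frac{\sigma(ds)}{z-s}$. This is the solution of $g+1/g=z$ with $|g|<1$, and it also satisfies the bounds \eqref{bounds}. We put
$$r=1/g-g=\sqrt{z^2-4},\qquad\text{so that}\quad|r|\geq\eta\quad\text{and}\quad g'=-g/r.$$
We compare $\kappa^*$ with $\Omega$ by means of the two functions
$$\ell_\kappa(z)=\log G_\kappa(z)-\log g(z),\qquad D_\kappa(z)=z-\frac1{G_\kappa(z)}-G_\kappa(z),$$
where the logarithms are principal. Finally, we write $f_z(s)=(z-s)^{-2}$.

\begin{lemma}[Linearization of $D_\kappa$]\label{linear}
One has
$$\ell_\kappa=\tfrac\delta2\,L_\kappa(f_z),\qquad\ell_\kappa=O(D_\kappa),\qquad G_\kappa^{\pm1}=g^{\pm1}+O(\ell_\kappa),\qquad D_\kappa=r\,\ell_\kappa+O(\ell_\kappa^2).$$
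\end{lemma}

\begin{proof}
By conjugation, we may assume that $\Im z>0$. The measure $\frac12(\kappa^*)''$ has mass $1$ at each minimum and $-1$ at each maximum, so its Cauchy transform is $-G_\kappa'/G_\kappa$. The measure $\frac12\Omega''$ is the arcsine law, whose Cauchy transform is $1/r=-g'/g$. Two integrations by parts give
$$\ell_\kappa'(z)=-\int_\R\frac{\kappa^*(s)-\Omega(s)}{(z-s)^3}\,ds.$$
Thus the two sides of the first formula have the same derivative, and both vanish as $z\to\I\infty$.

Next, $D_\kappa=g\,(1/G_\kappa-1/g)\,(G_\kappa-1/g)$. By \eqref{bounds}, the last factor has modulus at least $\eta$, so $1/G_\kappa-1/g=O(D_\kappa)$. Both $1/G_\kappa$ and $1/g$ lie in the half-plane $\{\Im\geq\eta\}$, on which the logarithm is Lipschitz with constant $\eta^{-1}$. This proves the second formula. The last two follow from Taylor's formula applied to $G_\kappa^{\pm1}=g^{\pm1}\E^{\pm\ell_\kappa}$, since $\E^{\pm\ell_\kappa}=O(1)$ by \eqref{bounds}.
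\end{proof}

\subsection{Mean and covariance of the limiting process}
The Chebyshev polynomials $U_{k-1}(2\cos\theta)=\sin k\theta/\sin\theta$, $k\geq1$, form an orthonormal basis of $\mathscr L^2(\sigma)$. We put $\widehat f(k)=\int f\,U_{k-1}\,d\sigma$. Let $\xi_k=e_k+\sqrt{2k}\,\zeta_k$, where $e_k=1$ for odd $k$ and $e_k=0$ for even $k$. Since $\sum_{k\text{ odd}}\frac{\sin k\theta}k=\frac\pi4$ on $(0,\pi)$, the process \eqref{process} equals $\frac2\pi\sum_{k\geq2}\frac{\xi_k}k\sin k\theta$. Its value on a real test function is therefore
$$\Delta(f)=\int_{-2}^2f(s)\,\Delta(s)\,ds=\sum_{k\geq2}\frac2k\,\widehat f(k)\,\xi_k.$$
This is a gaussian variable with mean $m(f)$ and variance $c(f,f)$, where
$$m(f)=\sum_{k\geq3\text{ odd}}\frac2k\,\widehat f(k),\qquad c(f,h)=\sum_{k\geq2}\frac8k\,\widehat f(k)\,\widehat h(k).$$
The same formulas define a linear and a bilinear form on complex functions. By Bessel's inequality, both are continuous for the uniform norm on $[-2,2]$.

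The generating series of the Chebyshev polynomials reads $\frac1{z-s}=\sum_{k\geq1}g^k\,U_{k-1}(s)$. Differentiating in $z$ gives $\widehat{f_z}(k)=k\,g^k/r$. As $1/r=g+g^3+g^5+\cdots$, we obtain
\begin{equation}\label{mc}
m(f_z)=\frac2r\left(\frac1r-g\right),\qquad c(f,f_z)=\frac8r\int f(s)\left(\frac1{z-s}-g\right)\sigma(ds).
\end{equation}

\section{The last box of a uniform standard tableau and integration by parts}\label{lastbox}

\subsection{Two conditional laws}
Pick uniformly one of the $I_n$ standard tableaux with $n$ boxes. Its shape $\lambda$ has law $\Gel_n$. Let $b$ be the rescaled abscissa of the box that contains $n$. Put $\mu=\lambda-b$, and from now on $N=N(\mu)$. Each possible pair $(\mu,b)$ has probability $\dim\mu/I_n$. Hence:
\begin{enumerate}
\item[(a)] the diagram $\mu$ has probability $N\dim\mu/I_n$, and given $\mu$, the point $b$ is uniform among the $N$ minima of $\mu^*$;
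\item[(b)] given $\lambda$, one has $b=y$ with probability $\dim(\lambda-y)/\dim\lambda$, so that $\esper\big[\frac1{z-b}\,\big|\,\lambda\big]=z-1/G_\lambda(z)$ by \eqref{down}.
\end{enumerate}

\begin{proposition}[Integration by parts for the Gelfand measure]\label{parts}
Let $F$ be any complex function on diagrams, and put $\Phi(\kappa,s)=F(\kappa)\big(\frac1{z-s}-G_\kappa(z)\big)$. Then
$$\esper\big[F(\lambda)\,D_\lambda(z)\big]=\esper\bigg[\frac1N\Big(\sum_x\Phi(\mu+x,x)-\sum_y\Phi(\mu-y,y)\Big)\bigg],$$
where $x$ and $y$ run over the minima and the maxima of $\mu^*$.
\end{proposition}

\begin{proof}
By (b), the left-hand side is $\esper[\Phi(\lambda,b)]$. By (a), so is the contribution of the sum over $x$. By (a) again, with $\nu=\mu-y$,
$$\esper\bigg[\frac1N\sum_y\Phi(\mu-y,y)\bigg]=\frac1{I_n}\sum_{\nu\in\Part_{n-2}}F(\nu)\sum_{x}\dim(\nu+x)\left(\frac1{z-x}-G_\nu(z)\right).$$
Each inner sum, taken over the minima of $\nu^*$, vanishes by \eqref{up}.
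\end{proof}

The sum over $y$ has been subtracted because, by interlacing, it almost cancels the sum over $x$. What is left is divided by $N$, which is close to $\sqrt n$ as we now check. The first part of the next lemma goes back to \cite{CHM51}; see \cite{HX26b} for more on the number of corners. We write $\|\cdot\|_2$ for the $\mathscr L^2$ norm of random variables.

\begin{lemma}[Number of corners]\label{number}
For all $j\geq1$, one has $\sqrt j\leq I_j/I_{j-1}\leq\sqrt j+1$. Moreover, $\|1/N\|_2=O(\delta)$, and $\sqrt n/N\to1$ in $\mathscr L^1$.
\end{lemma}

\begin{proof}
The ratios $\rho_j=I_j/I_{j-1}$ satisfy $\rho_1=1$ and $\rho_j=1+(j-1)/\rho_{j-1}$. By induction, $\rho_j\leq1+\sqrt{j-1}$ and $\rho_j\geq1+\frac{j-1}{\sqrt j+1}=\sqrt j$.

By (a), $\esper[1/N]=I_{n-1}/I_n\sim\delta$. Adding a box destroys only one minimum, so $N(\nu+x)+1\geq N(\nu)$, and
$$\esper\left[\frac1{N(N+1)}\right]=\frac1{I_n}\sum_{\kappa\in\Part_{n-1}}\frac{\dim\kappa}{N(\kappa)+1}=\frac1{I_n}\sum_{\nu\in\Part_{n-2}}\sum_x\frac{\dim\nu}{N(\nu+x)+1}\leq\frac{I_{n-2}}{I_n}\sim\delta^2.$$
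Hence $Z=\sqrt n/(N+1)$ satisfies $\esper|\sqrt n/N-Z|\to0$, $\esper[Z]\to1$ and $\esper[Z^2]\leq1+o(1)$. So $Z\to1$ in $\mathscr L^2$. Both claims follow, since $\sqrt n/N\leq2Z$.
\end{proof}

\subsection{Order of magnitude of the fluctuations}
Both uses of Proposition \ref{parts} involve the same quantity $A$:
$$\sum_x\Phi(\mu,x)-\sum_y\Phi(\mu,y)=F(\mu)\,A,\qquad\text{where}\quad A=\sum_x\frac1{z-x}-\sum_y\frac1{z-y}-G_\mu.$$
By \eqref{interlace} and \eqref{bounds}, one has the deterministic bound $A=O(1)$.

\begin{proposition}[Concentration of the generating function]\label{concentration}
One has $\|\ell_\lambda\|_2=O(\delta)$, that is, $\|L_\lambda(f_z)\|_2=O(1)$. Moreover, for fixed $z$ and for any continuous function $h$ vanishing at infinity,
\begin{equation}\label{limits}
G_\mu\to g,\qquad A\to\frac1r-g,\qquad\esper[h(b)\,|\,\lambda]\to\int h\,d\sigma\qquad\text{in }\mathscr L^2.
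\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{parts} to $F(\kappa)=\overline{D_\kappa(z)}$. By \eqref{step}, replacing $\mu+x$ and $\mu-y$ by $\mu$ changes each of the $2N-1$ terms by $O(\delta^2)$. Similarly, $D_\mu=D_\lambda+O(\delta^2)$. The Cauchy-Schwarz inequality and Lemma \ref{number} then give
$$\|D_\lambda\|_2^2=\esper\big[\overline{D_\lambda}\,A/N\big]+O(\delta^2)=O(\delta)\,\|D_\lambda\|_2+O(\delta^2).$$
It follows that $\|D_\lambda\|_2$ and $\|D_\mu\|_2$ are $O(\delta)$. By Lemma \ref{linear}, so are $\|\ell_\lambda\|_2$ and $\|\ell_\mu\|_2$, and therefore $G_\mu\to g$ and $1/G_\lambda\to1/g$ in $\mathscr L^2$.

Cauchy's formula on the circle of center $z$ and radius $\eta/2$ yields $\|\ell_\mu'\|_2=O(\delta)$. This gives the limit of $A=-G_\mu'/G_\mu-G_\mu=1/r-\ell_\mu'-G_\mu$. By (b), the last limit in \eqref{limits} holds for the functions $h(s)=1/(z-s)$. Their linear span is uniformly dense in the space of continuous functions vanishing at infinity, so it holds in general.
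\end{proof}

\subsection{An asymptotic gaussian integration by parts}
Fix a real smooth function $f$ with compact support. For $t\in\R$, put $\psi_n(t)=\esper[\E^{\I tL_\lambda(f)}]$.

\begin{proposition}[Equation for the characteristic function]\label{stein}
The quantity
$$\eps_n(z,t)=\esper\big[L_\lambda(f_z)\,\E^{\I tL_\lambda(f)}\big]-\big(m(f_z)+\I t\,c(f,f_z)\big)\,\psi_n(t)$$
is $O(1)$, and it tends to $0$ for fixed $z$ and $t$.
\end{proposition}

\begin{proof}
The bound follows from Proposition \ref{concentration} and \eqref{mc}. For the limit, take $F(\kappa)=\E^{\I tL_\kappa(f)}$. By \eqref{step}, $F(\mu)=F(\lambda)+O(\delta)$, and
\begin{align*}
\Phi(\mu+x,x)&=\big(1+2\I t\delta f(x)\big)\,\Phi(\mu,x)+O(\delta^2),\\
\Phi(\mu-y,y)&=\big(1-2\I t\delta f(y)\big)\,\Phi(\mu,y)+O(\delta^2).
\end{align*}
Proposition \ref{parts}, multiplied by $\sqrt n$, becomes
\begin{equation}\label{expansion}
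\begin{split}
\sqrt n\,\esper[F(\lambda)D_\lambda]={}&\esper\left[\frac{\sqrt n}N\,F(\mu)\,A\right]\\
&+2\I t\,\esper\bigg[\frac1N\Big(\sum_xf(x)\Phi(\mu,x)+\sum_yf(y)\Phi(\mu,y)\Big)\bigg]+O(\delta).
\end{split}
\end{equation}
We evaluate the three terms.
\begin{enumerate}
\item By Lemma \ref{linear} and the bound $\|\ell_\lambda\|_2^2=O(\delta^2)$, the left-hand side is $\frac r2\,\esper[L_\lambda(f_z)F(\lambda)]+O(\delta)$.
\item By Lemma \ref{number} and \eqref{limits}, the first term on the right is $(1/r-g)\,\psi_n(t)+o(1)$.
\item In the second term, \eqref{interlace} allows us to replace the sum over $y$ by the sum over $x$, with an error $O(\esper[1/N])=O(\delta)$. By (a), the result is $4\I t\,\esper[f(b)\,\Phi(\mu,b)]$. Using \eqref{limits}, first for $G_\mu$ and then after conditioning on $\lambda$, we see that this is
\begin{align*}
&4\I t\,\esper\left[F(\lambda)\,f(b)\left(\frac1{z-b}-g\right)\right]+o(1)\\
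&\qquad=4\I t\,\psi_n(t)\int f(s)\left(\frac1{z-s}-g\right)\sigma(ds)+o(1).
\end{align*}
\end{enumerate}
It remains to multiply by $2/r$ and to compare with \eqref{mc}.
\end{proof}

\section{Limit theorems for the shapes and for the characters}\label{shapes}

\subsection{Smooth test functions and first order asymptotics}
All our bounds are polynomial in $\eta^{-1}$. They can therefore be integrated in $z$ against any compactly supported weight that vanishes to high order on the real axis.

\begin{lemma}[Reduction to the functions $f_z$]\label{reduction}
With probability tending to $1$, the function $\lambda^*-\Omega$ vanishes outside $[-3,3]$. On this interval, for any integer $q\geq2$, any real smooth function agrees with a real smooth compactly supported function of the form
\begin{equation}\label{superposition}
f(s)=\int_\C w(z)\,f_z(s)\,d^2z,
\end{equation}
where $w$ is continuous, has compact support, and satisfies $|w(z)|\leq C\eta^q$.
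\end{lemma}

\begin{proof}
A tableau with $\lambda_1=k$ is determined by the set of entries in its first row and by a standard tableau with $n-k$ boxes. So, by Lemma \ref{number},
$$\Gel_n[\lambda_1=k]\leq\binom nk\frac{I_{n-k}}{I_n}\leq\frac{\sqrt{n(n-1)\cdots(n-k+1)}}{k!}\leq\left(\frac{\E\sqrt n}k\right)^k.$$
The sum over $k>3\sqrt n$ tends to $0$, because $\E<3$. The first column has the same law as the first row, whence the first claim.

The second claim is the Helffer-Sj\"ostrand formula. Choose a real smooth $u$ with compact support whose derivative is the given function on $[-3,3]$. Choose a smooth compactly supported $\chi$ equal to $1$ near $0$, and put
$$\widetilde u(a+\I v)=\chi(v)\sum_{j=0}^qu^{(j)}(a)\,\frac{(\I v)^j}{j!},\qquad w=-\frac1\pi\,\frac{\partial\widetilde u}{\partial\overline z}.$$
Near the real axis, $w(a+\I v)=-u^{(q+1)}(a)\,(\I v)^q/(2\pi\,q!)$. The Cauchy-Pompeiu formula gives $u(s)=\int_\C\frac{w(z)}{z-s}\,d^2z$. Since $q\geq2$, we may differentiate under the integral, and $f=u'$ satisfies \eqref{superposition}.
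\end{proof}

We fix $q$ larger than the exponents $p$ implicit in Propositions \ref{concentration} and \ref{stein}. To study the limit in law of $L_\lambda(f)$ for a real smooth $f$, we may now assume that $f$ is as in \eqref{superposition}. In that case $L_\lambda(f)=\int w(z)\,L_\lambda(f_z)\,d^2z$ by Fubini's theorem. The same formula holds for the continuous linear forms $m$ and $c(f,\cdot)$.

\begin{theorem}[Law of large numbers for the shapes]\label{lln}
Under the Gelfand measures, $\|\lambda^*-\Omega\|_\infty\to0$ in probability.
\end{theorem}

\begin{proof}
For $f$ as in \eqref{superposition}, $\esper|L_\lambda(f)|$ is bounded by Proposition \ref{concentration}. Hence $\delta L_\lambda(f)\to0$ in probability for every smooth $f$. Cover $[-3,3]$ by finitely many intervals of length $\eps$, and choose a smooth probability density $\varphi_j$ supported in each of them. Since $\lambda^*-\Omega$ is Lipschitz with constant $2$, its modulus on $[-3,3]$ is at most $2\eps+\max_j|\delta L_\lambda(\varphi_j)|$. Lemma \ref{reduction} takes care of the rest of the line.
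\end{proof}

\subsection{Second order asymptotics}
We come to the main result.

\begin{theorem}[Central limit theorem for the shapes]\label{clt}
Under the Gelfand measures, $\sqrt n\,(\lambda^*-\Omega)$ converges in law, in the sense of distributions, to the process $\Delta$ on $[-2,2]$ defined by \eqref{process}. More precisely,
$$\sqrt n\int_\R f(s)\,\big(\lambda^*(s)-\Omega(s)\big)\,ds\;\longrightarrow\;\int_{-2}^2f(s)\,\Delta(s)\,ds$$
in law, jointly for any finite family of real functions $f\in\smooth(\R)$.
\end{theorem}

\begin{proof}
Both sides are linear in $f$, so by the Cram\'er-Wold theorem it suffices to treat one function, which we take as in \eqref{superposition}. Integrating Proposition \ref{stein} against $w$ gives
$$\psi_n'(t)=\I\,\esper\big[L_\lambda(f)\,\E^{\I tL_\lambda(f)}\big]=\big(\I\,m(f)-t\,c(f,f)\big)\,\psi_n(t)+\I\int_\C w(z)\,\eps_n(z,t)\,d^2z.$$
Let $\psi(t)=\exp\big(\I t\,m(f)-\frac{t^2}2\,c(f,f)\big)$ be the characteristic function of $\Delta(f)$. Since $\psi_n(0)=1$,
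$$\frac{\psi_n(t)}{\psi(t)}=1+\I\int_0^t\!\int_\C\frac{w(z)\,\eps_n(z,\tau)}{\psi(\tau)}\,d^2z\,d\tau.$$
The integrand is supported in a fixed compact set, is bounded uniformly in $n$, and tends to $0$ almost everywhere. Hence $\psi_n(t)\to\psi(t)$, and L\'evy's theorem concludes the proof.
\end{proof}

\begin{remark}
The test functions include the polynomials and all smooth functions with compact support. By Fernique's extension of L\'evy's theorem \cite{Fer67}, the laws thus converge weakly on the space of distributions. As in \cite{Mel10} and \cite{IO02}, we have integrated the deviation over the whole line. One may also cut the integral at $\pm2$, if one uses in addition the convergence in law of $(\lambda_1-2\sqrt n)/n^{1/6}$ proved in \cite{BR01}. Indeed,
$$\sqrt n\int_2^\infty|\lambda^*(s)-\Omega(s)|\,ds\leq\frac{(\lambda_1-2\sqrt n)_+^2}{\sqrt n}$$
then tends to $0$ in probability, and the same holds to the left of $-2$ by symmetry. Nothing else in this paper depends on \cite{BR01}.
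\end{remark}

\subsection{Back to the central characters}
Let $\chi^\lambda(k)$ be the normalized irreducible character of type $\lambda$ evaluated on a $k$-cycle, and let $\varSigma_k(\lambda)=n(n-1)\cdots(n-k+1)\,\chi^\lambda(k)$. The limit law of these \textbf{central characters} is the longest step in \cite{Mel10}. We have not needed it, but it follows from Theorem \ref{clt}.

\begin{corollary}[Central limit theorem for the characters]\label{characters}
Under the Gelfand measures, the variables $\varSigma_k(\lambda)/n^{k/2}$, $k\geq2$, converge jointly in law to the independent gaussian variables $\xi_k\sim\mathcal N(e_k,2k)$.
\end{corollary}

\begin{proof}
At our scale, the classical formula of Frobenius for the character of a cycle (see \cite{Bia03} or \cite[\S3]{IO02}) reads
$$\frac{\varSigma_k(\lambda)}{n^{k/2}}=-\frac1{k\delta}\,[z^{-1}]\prod_{j=0}^{k-1}\frac1{G_\lambda(z-j\delta)},$$
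where $[z^{-1}]$ extracts a coefficient of the Laurent series at infinity. By Lemma \ref{linear}, $1/G_\lambda=g^{-1}\E^{-\delta W/2}$, with
$$W(z)=L_\lambda(f_z)=\sum_{i\geq0}(i+1)\,L_\lambda(s^i)\,z^{-i-2}.$$
The extracted coefficient is thus a fixed polynomial in $\delta$ and in finitely many of the variables $\delta L_\lambda(s^i)$. The $L_\lambda(s^i)$ are tight by Theorem \ref{clt}. So, up to $\delta^2$ times a tight variable, this coefficient equals
$$[z^{-1}]\left(g^{-k}-\frac{(k-1)\delta}2\,(g^{-k})'-\frac{k\delta}2\,g^{-k}\,W\right).$$
Now $P=g^{-k}+g^k$ is a polynomial in $z$, with $P(2\cos\theta)=2\cos k\theta$ and $P'=k\,U_{k-1}$. Since $g^k\sim z^{-k}$ and $k\geq2$, we may replace $g^{-k}$ by $P$ in the last display. The first two terms then contribute nothing, and $[z^{-1}]\,PW=L_\lambda(P')$. Hence $\varSigma_k(\lambda)/n^{k/2}-\frac k2L_\lambda(U_{k-1})\to0$ in probability. Theorem \ref{clt} gives the result, because $\frac k2\,\Delta(U_{k-1})=\xi_k$.
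\end{proof}

Finally, the two parts of the limit \eqref{process} can be read on \eqref{expansion}. The deterministic part comes from the \emph{difference} between minima and maxima, that is, from the term $A$. Its limit $1/r-g$ is the Cauchy transform of the arcsine law minus the semicircle law. The gaussian part comes from their \emph{sum}, each kind of corner supplying half of the variance. For the $\beta$-Plancherel measures of \cite{BR01}, with weights $(\dim\lambda)^\beta$, the uniformity in (a) fails as soon as $\beta\neq1$. So our argument does not address the conjecture made for these measures at the end of \cite{Mel10}.

\begin{thebibliography}{CHM51}

\bibitem[BGG17]{BGG17} A. Borodin, V. Gorin and A. Guionnet, Gaussian asymptotics of discrete $\beta$-ensembles, \emph{Publ. Math. IH\'ES} 125 (2017), 1--78.

\bibitem[Bia03]{Bia03} P. Biane, Characters of symmetric groups and free cumulants, in \emph{Asymptotic Combinatorics with Applications to Mathematical Physics}, Lecture Notes in Math. 1815, Springer, 2003, 185--200.

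\bibitem[BR01]{BR01} J. Baik and E. M. Rains, The asymptotics of monotone subsequences of involutions, \emph{Duke Math. J.} 109 (2001), 205--281.

\bibitem[CHM51]{CHM51} S. Chowla, I. N. Herstein and W. K. Moore, On recursions connected with symmetric groups I, \emph{Canad. J. Math.} 3 (1951), 328--334.

\bibitem[Fer67]{Fer67} X. Fernique, Processus lin\'eaires, processus g\'en\'eralis\'es, \emph{Ann. Inst. Fourier} 17 (1967), 1--92.

\bibitem[Ful05]{Ful05} J. Fulman, Stein's method and Plancherel measure of the symmetric group, \emph{Trans. Amer. Math. Soc.} 357 (2005), 555--570.

\bibitem[HS89]{HS89} B. Helffer and J. Sj\"ostrand, \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper, in \emph{Schr\"odinger Operators}, Lecture Notes in Phys. 345, Springer, 1989, 118--197.

\bibitem[HT05]{HT05} U. Haagerup and S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

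\bibitem[HX26a]{HX26a} G.-N. Han and H. Xiong, A difference operator method for partitions with respect to the Gelfand measure, arXiv:2611.41368, 2026.

\bibitem[HX26b]{HX26b} G.-N. Han and H. Xiong, Distinct parts of Plancherel random partitions: exact formulas and complete asymptotic expansions, arXiv:2611.40999, 2026.

\bibitem[IO02]{IO02} V. Ivanov and G. Olshanski, Kerov's central limit theorem for the Plancherel measure on Young diagrams, in \emph{Symmetric Functions 2001: Surveys of Developments and Perspectives}, Kluwer, 2002, 93--151.

\bibitem[Joh98]{Joh98} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, \emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem[Ker93]{Ker93} S. V. Kerov, Transition probabilities for continual Young diagrams and the Markov moment problem, \emph{Funct. Anal. Appl.} 27 (1993), 104--119.

\bibitem[Ker00]{Ker00} S. V. Kerov, Anisotropic Young diagrams and Jack symmetric functions, \emph{Funct. Anal. Appl.} 34 (2000), 41--51.

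\bibitem[LP09]{LP09} A. Lytova and L. Pastur, Central limit theorem for linear eigenvalue statistics of random matrices with independent entries, \emph{Ann. Probab.} 37 (2009), 1778--1840.

\bibitem[M\'el10]{Mel10} P.-L. M\'eliot, Asymptotics of the Gelfand models of the symmetric groups, arXiv:1009.4047, 2010.

\bibitem[Rap25]{Rap25} G. Raposo, Global fluctuations for standard Young tableaux, arXiv:2507.18601, 2025.

\bibitem[Sta88]{Sta88} R. P. Stanley, Differential posets, \emph{J. Amer. Math. Soc.} 1 (1988), 919--961.

\end{thebibliography}

\end{document}
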